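# A short proof of the Delay–Sicbaldi theorem on small extremal domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delay and Sicbaldi proved that every compact Riemannian manifold contains extremal domains of each small volume for the first Dirichlet eigenvalue. They located these domains by a curvature expansion. We prove their full theorem with one application of the Banach space implicit function theorem, to a local boundary value problem, and one Green identity for the expansion. The proof also improves the remainder by one order and corrects the explicit constants.

## 1. Introduction

Let $(M,g)$ be a compact Riemannian manifold without boundary, of dimension $n\ge2$. Write $Riem$, $Ric$ and $R$ for its Riemann, Ricci and scalar curvatures. Let $\lambda_\Omega$ be the first Dirichlet eigenvalue of $-\Delta_g$ on a domain $\Omega$. The domain is *extremal* if the first variation of $\lambda_\Omega$ vanishes under all volume-preserving deformations.

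Let $B\subset\mathbb R^n$ be the unit ball, $S=\partial B$, and $\lambda_1$ the first Dirichlet eigenvalue of $B$, with eigenfunction $\phi$. Fix $\alpha\in(0,1)$ and put
$$
N=n(n+2)+2\lambda_1,\qquad \gamma=\frac{N}{6n(n+2)},\qquad m=\frac{\int_B|x|^2\phi^2}{\int_B\phi^2}.
$$
Since $B\subset(-1,1)^n$, we have $\lambda_1\ge n\pi^2/4>n$. Define
$$
\mathbf r=K_1|Riem|^2+K_2|Ric|^2+K_3R^2+K_4\Delta_gR,
$$
where the constants, which depend only on $n$, are given by
$$
\begin{aligned}
NK_1&=\frac{(n+2)m}{10}+\frac{\lambda_1}{10(n+4)},&
NK_2&=\frac{n\lambda_1}{6(\lambda_1-n)}-\frac{(n+2)m}{10}-\frac{4\lambda_1}{15(n+4)},\\
NK_3&=\frac{\lambda_1}{6}\Big(\frac1n-\frac1{n+4}-\frac1{\lambda_1-n}\Big),& K_4&=6K_1 .
\end{aligned}\tag{1}
$$

**Theorem.** There exist $\epsilon_0>0$, a smooth function $\Phi:M\times(-\epsilon_0,\epsilon_0)\to\mathbb R$, and domains $\Omega(p,\epsilon)$ of volume $\epsilon^n|B|$, defined for $p\in M$ and $0<\epsilon<\epsilon_0$, with the following properties. The constants $c,c_k$ do not depend on $p$ or $\epsilon$.

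1. If $p$ is a critical point of $\Phi(\cdot,\epsilon)$, then $\Omega(p,\epsilon)$ is extremal. For every $p$, the boundary of $\Omega(p,\epsilon)$ is the normal graph over the geodesic sphere $\partial B^g_\epsilon(p)$ of a function $v$ with $\|v\|_{C^{2,\alpha}}\le c\,\epsilon^3$.
2. For every $k\ge0$, $\ \|\Phi(\cdot,\epsilon)-R-\epsilon^2\mathbf r\|_{C^k(M)}\le c_k\,\epsilon^4$.
3. $\lambda_{\Omega(p,\epsilon)}=\lambda_1\epsilon^{-2}-\gamma\,\Phi(p,\epsilon)=\lambda_1\epsilon^{-2}-\gamma\,(R_p+\epsilon^2\mathbf r_p)+O(\epsilon^4)$.

Since $\Phi(\cdot,\epsilon)$ attains its maximum, $M$ contains extremal domains of every small volume.

As in the proof in [DS], the norm of $v$ is taken after rescaling the sphere to radius one. Compactness, the setting of [DS], serves only to make the constants uniform. On an arbitrary manifold our proof applies unchanged for $p$ in any relatively compact open set.

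### Previous work

Pacard and Sicbaldi [PS] constructed small extremal domains near a nondegenerate critical point of $R$, in analogy with Ye's constant mean curvature spheres [Y]. Delay and Sicbaldi removed the nondegeneracy assumption by adapting the variational reduction of Pacard and Xu [PX]. Their result [DS, Theorem 1.1] is the theorem above, with remainders $\epsilon^3$ in parts 2 and 3 and with the $K_i$ unspecified in the statement.

The same scheme was later applied to the torsion problem [FM] and to semilinear equations [DEP]. Lamboley and Sicbaldi [LS] studied the existence and regularity of minimizers of $\lambda_\Omega$ by free boundary methods. I know of no proof of the full theorem other than that of [DS], which builds on [PS].

### What is new

The proof in [PS, DS] has three substantial parts, and we replace each of them.

* **Construction.** They solve the Dirichlet problem on perturbed balls by a first implicit function theorem. They then linearize the nonlocal map from shapes to Neumann data, study the resulting first order elliptic operator, and apply a second implicit function theorem. Here formula (7) encodes both the domain and its eigenfunction in one unknown function. Positivity and the Dirichlet condition are automatic, and the linearization is a Robin problem on $B$.
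* **Geometric input.** They use the Karp–Pinsky expansions [KP] of the eigenvalue and eigenfunction of a geodesic ball, and the volume expansion for perturbed balls from [PX]. We use only the Taylor series of the volume density. The explicit function $U$ of Lemma 1 takes the place of the ball's eigenfunction.
* **Expansion.** They compute the second shape derivative and the mixed shape–metric derivatives of the eigenvalue. We read off the expansion from the single Green identity (11).

Several ideas are borrowed. The choice of $p$ as a critical point of the reduced eigenvalue is from [PX, DS], and the separation of variables in Lemma 2 parallels [PS]. Fall, Minlend and Weth [FMW] express the domain through the unknown function in Schiffer's problem, by a different substitution. The factor $\theta^{-1/2}$ below is the leading amplitude of the Hadamard–Minakshisundaram–Pleijel parametrix.

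### Classical facts used

We use no result of [DS], [PS], [PX] or [KP]. Besides basic Riemannian geometry and functional analysis, we use the following.

**(A)** [GT, Theorem 6.31] The map $w\mapsto(\Delta w,\ \partial_rw+(n-1)w)$ is an isomorphism from $C^{2,\alpha}(\bar B)$ onto $C^{\alpha}(\bar B)\times C^{1,\alpha}(S)$.

**(B)** [G; LP, §5] In normal coordinates, with summation over repeated indices,
$$
-\log\det g=\tfrac13R_{ij}x^ix^j+\tfrac16R_{ij,k}x^ix^jx^k+\big(\tfrac1{20}R_{ij,kl}+\tfrac1{90}R_{aibj}R_{akbl}\big)x^ix^jx^kx^l+O(|x|^5).
$$

**(C)** Hadamard's formula (see [EI]). Let $\Omega$ have first eigenfunction $u$ and outer unit normal $\nu$. If $\Omega$ is deformed with velocity $Z$, then
$$
\dot\lambda_\Omega\int_\Omega u^2=-\int_{\partial\Omega}|\nabla u|^2g(Z,\nu)\,d\sigma .
$$
This is Green's formula for $u$ and its derivative $\dot u$, which satisfies $(\Delta_g+\lambda_\Omega)\dot u=-\dot\lambda_\Omega u$ and equals $|\nabla u|\,g(Z,\nu)$ on $\partial\Omega$. The derivative of the volume is $\int_{\partial\Omega}g(Z,\nu)\,d\sigma$. Hence $\Omega$ is extremal if $|\nabla u|$ is constant on $\partial\Omega$.

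Like [DS], we construct domains of class $C^{2,\alpha}$. When $|\nabla u|$ is a nonzero constant on such a boundary, the boundary is $C^\infty$ by [KN].

## 2. An approximate eigenfunction

Write $r=|x|$, and let $\Delta$ be the Euclidean Laplacian. The eigenfunction $\phi$ extends to a smooth radial solution of $\Delta\phi+\lambda_1\phi=0$ on $\mathbb R^n$. We write $\phi(r)$ for its profile and normalize it by $\phi'(1)=-1$. The equation $(r^{n-1}\phi')'=-\lambda_1r^{n-1}\phi$ shows that $\phi''(0)<0$, that $\phi'<0$ on some interval $(0,1+\delta]$, and that
$$
\phi(1)=0,\qquad\phi''(1)=n-1,\qquad\phi'''(1)=\lambda_1-n(n-1),\qquad\int_B\phi^2=\frac{|S|}{2\lambda_1}.\tag{2}
$$
For the last identity, integrate $\big(r^n(\phi'^2+\lambda_1\phi^2)+(n-2)r^{n-1}\phi\phi'\big)'=2\lambda_1r^{n-1}\phi^2$.

A *frame* at $p$ is a linear isometry $e:\mathbb R^n\to T_pM$. In the normal coordinates $x\mapsto\exp_p(ex)$, put
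$$
\theta=\sqrt{\det g},\qquad Q=\theta^{1/2}\Delta_g\theta^{-1/2}.
$$
For small real $t$, possibly zero or negative, define on $\{|x|<2\}$
$$
g_t=g_{ij}(tx)\,dx^idx^j,\qquad\theta_t(x)=\theta(tx),\qquad Q_t(x)=t^2Q(tx),\qquad U=\theta_t^{-1/2}\phi .
$$
The metric $g_0$ is Euclidean, and $x\mapsto\exp_p(t\,ex)$ pulls $g$ back to $t^2g_t$. Write $\Delta_t$ for the Laplacian of $g_t$, so that $Q_t=\theta_t^{1/2}\Delta_t\theta_t^{-1/2}$.

Let $\bar f(r)$ denote the Euclidean mean of $f$ over $\{|x|=r\}$. All curvatures below are evaluated at $p$. We abbreviate
$$
E=Ric-\tfrac Rn g,\qquad G=5R^2+8|Ric|^2-3|Riem|^2-18\Delta_gR,\qquad H=|Riem|^2-|Ric|^2+6\Delta_gR .
$$

**Lemma 1.** We have the exact identity
$$
\Delta_tU=(Q_t-\lambda_1)U.\tag{3}
$$
Moreover $\theta=1-\frac16Ric(x,x)+O(r^3)$, and
$$
\bar\theta=1-\frac{R}{6n}r^2+\frac{G}{360\,n(n+2)}r^4+O(r^5),\qquad\bar Q=\frac R6+\frac{H}{60n}r^2+O(r^3).\tag{4}
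$$
In particular $Q(0)=R/6$.

*Proof.* The Gauss lemma says that $g^{ij}x^j=x^i$. So the $g_t$-gradient of $\phi$ is $\phi'\partial_r$, and $\Delta_t\phi=-\lambda_1\phi+\phi'\,\partial_r\log\theta_t$. In the product rule for $\Delta_t(\theta_t^{-1/2}\phi)$, the cross term cancels the term containing $\partial_r\log\theta_t$. This gives (3).

Put $\ell=-\frac14\log\det g$. Then
$$
\theta=\exp(-2\ell),\qquad Q=\Delta_g\ell+|\nabla\ell|_g^2=\partial_i(g^{ij}\partial_j\ell)-|\nabla\ell|_g^2 .
$$
By the Gauss lemma, the vector fields $g^{ij}\partial_j\ell$ and $\partial_i\ell$ have the same flux through each sphere centred at $0$. Their Euclidean divergences therefore have the same spherical means. Thus
$$
\bar\theta=1-2\bar\ell+2\overline{\ell^2}+O(r^6),\qquad\bar Q=\Delta\bar\ell-\overline{|\nabla\ell|_g^2}.\tag{5}
$$
On $S$, monomials of odd degree have mean zero, and
$$
\overline{x^ix^j}=\frac{\delta_{ij}}n,\qquad\overline{x^ix^jx^kx^l}=\frac{\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}}{n(n+2)}.\tag{6}
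$$
The Bianchi identities give $R_{ij,ij}=\frac12\Delta_gR$ and $R_{aibj}R_{ajbi}=\frac12|Riem|^2$. So (B) yields $\ell=\frac1{12}Ric(x,x)+O(r^3)$ and
$$
\bar\ell=\frac{R}{12n}r^2+\frac{18\Delta_gR+2|Ric|^2+3|Riem|^2}{720\,n(n+2)}r^4+O(r^5),
$$
$$
\overline{\ell^2}=\frac{R^2+2|Ric|^2}{144\,n(n+2)}r^4+O(r^5),\qquad\overline{|\nabla\ell|_g^2}=\frac{|Ric|^2}{36n}r^2+O(r^3).
$$
Substituting in (5) gives (4). ∎

## 3. The construction

For small $w\in C^{2,\alpha}(\bar B)$, the map $Y(x)=(1+w(x))x$ is a diffeomorphism from $\bar B$ onto the closure of
$$
D=\{\rho x:\ x\in S,\ 0\le\rho<1+w(x)\}.
$$
Define $u\in C^{2,\alpha}(\bar D)$ by
$$
(\theta_t^{1/2}u)(Y(x))=\phi\big((1+w(x))\,|x|\big)-\phi\big(1+w(x)\big).\tag{7}
$$
Then $u=0$ on $\partial D$. Since $\phi$ is strictly decreasing, $u>0$ in $D$. For $w=0$ we have $u=U$.

We add unknowns $\mu\in\mathbb R$ and $a\in\mathbb R^n$, and set
$$
\lambda=\lambda_1-\tfrac16Rt^2+\mu.
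$$
We shall solve $F=0$, where
$$
F(e,t;w,\mu,a)=\Big((\Delta_tu+\lambda u)\circ Y,\quad\tfrac12\big(1-|\nabla u|_{g_t}^2\big)\circ Y\big|_S+a\cdot x,\quad\int_D\theta_t-\int_B\theta_t,\quad\int_Sw\,x\Big).
$$
At a zero of $F$, the function $u$ is a positive Dirichlet eigenfunction, so $\lambda$ is the first eigenvalue of $(D,g_t)$. In addition, $D$ and $B$ have the same $g_t$-volume, and
$$
|\nabla u|_{g_t}^2(Y(x))=1+2a\cdot x\qquad(x\in S).\tag{8}
$$

By the chain rule, the first component of $F$ is a smooth function of $(e,t,\mu,x,w,\nabla w,\nabla^2w)$. The other components are similar expressions, or integrals of them, without second derivatives. So $F$ is a smooth map into $C^\alpha(\bar B)\times C^{1,\alpha}(S)\times\mathbb R\times\mathbb R^n$. It vanishes at $t=0$, $(w,\mu,a)=0$.

**Lemma 2.** At this point the derivative of $F$ with respect to $(w,\mu,a)$ is
$$
L(w,\mu,a)=\Big(\Delta w+\lambda_1w+\mu\phi,\quad\partial_rw+(n-1)w+a\cdot x,\quad\int_Sw,\quad\int_Sw\,x\Big),
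$$
and $L$ is an isomorphism.

*Proof.* For $t=0$ we have $u=\phi+z$, where $z\circ Y=-\phi(1+w)=w+O(\|w\|^2)$. Since $\Delta\phi+\lambda_1\phi=0$ on all of $\mathbb R^n$, this gives the first component. On $S$, up to $O(\|w\|^2)$,
$$
(\nabla u)\circ Y=\phi'(1+w)\,x+\nabla w=-x+(n-1)w\,x+\nabla w .
$$
This gives the second component. The last two are clear.

By (A), $L$ is a compact perturbation of the isomorphism $(w,\mu,a)\mapsto(\Delta w,\ \partial_rw+(n-1)w,\ \mu,\ a)$. So it suffices to prove that $L$ is injective. Suppose $L(w,\mu,a)=0$. Green's formula gives
$$
-\mu\int_B\phi^2=\int_B\phi\,(\Delta w+\lambda_1w)=\int_Sw=0,
$$
so $\mu=0$.

Let $P$ be a spherical harmonic of degree $k\ge1$, and put $f(r)=\int_Sw(rx)P(x)$. Then $f(0)=0$ and
$$
f''+\frac{n-1}rf'+\Big(\lambda_1-\frac{k(k+n-2)}{r^2}\Big)f=0 .
$$
The function $\phi'$ solves the same equation with $k=1$. Hence $q=f/\phi'$, which is bounded on $(0,1]$, satisfies
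$$
(r^{n-1}\phi'^2q')'=(k-1)(k+n-1)\,r^{n-3}\phi'^2q .
$$
Multiply by $q$ and integrate. The boundary term $r^{n-1}(f'\phi'-f\phi'')q$ tends to $0$ as $r\to0$, so
$$
\int_0^1r^{n-1}\phi'^2\Big(q'^2+(k-1)(k+n-1)\frac{q^2}{r^2}\Big)dr=q(1)\,q'(1).
$$
If $k=1$, the last component of $L$ gives $q(1)=0$. If $k\ge2$, the second component gives $q'(1)=-f'(1)-(n-1)f(1)=0$. In both cases $q\equiv0$.

Thus $w$ is radial. Since $\int_Sw=0$, it vanishes on $S$, so $w=b\phi$ for a constant $b$. The second component now reads $a\cdot x=b$ on $S$. Hence $a=0$ and $b=0$. ∎

The frame bundle is compact. So for all frames $e$ and all $|t|<t_0$, the implicit function theorem gives a unique small zero $(w,\mu,a)$ of $F$, depending smoothly on $(e,t)$. From now on $w,\mu,a$ denote this solution. All error terms are uniform in $e$.

**Symmetry.** By uniqueness, replacing $e$ by $eA$ with $A\in O(n)$ replaces the solution by $(w\circ A,\mu,A^{-1}a)$. So $\mu$ and the set $\exp_p(t\,eD)$ depend only on $(p,t)$. The pairs $(e,-t)$ and $(-e,t)$ give the same metric $g_t$ and the same equation. Therefore $\mu$ is even in $t$.

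**Leading term.** By Lemma 1,
$$
F(e,t;0,0,0)=\Big(\big(Q_t-Q_t(0)\big)U,\ \tfrac12(1-\theta_t^{-1}),\ 0,\ 0\Big)=-\frac{t^2}{12}\big(0,Ric(x,x),0,0\big)+O(t^3).
$$
Hence $(w,\mu,a)=\frac{t^2}{12}L^{-1}(0,Ric(x,x),0,0)+O(t^3)$. To compute this preimage, consider
$$
h=E_{ij}\,\partial_i\partial_j\phi=\Big(\phi''-\frac{\phi'}r\Big)\frac{E(x,x)}{r^2}.
$$
It solves $\Delta h+\lambda_1h=0$. By (2), on $S$ we have $h=nE(x,x)$ and $\partial_rh+(n-1)h=(\lambda_1-n)E(x,x)$. The preimage is therefore $\big(\frac{h}{\lambda_1-n}-\frac Rn\phi,\ 0,\ 0\big)$. In particular, with norms in $C^{2,\alpha}$,
$$
w=O(t^2),\qquad w|_S=\frac{n\,t^2}{12(\lambda_1-n)}E(x,x)+O(t^3),\qquad|\mu|+|a|=O(t^3).\tag{9}
$$

## 4. The eigenvalue

**Lemma 3.** We have
$$
\mu=-\Big(\frac{mH}{60n}+\frac{\lambda_1|E|^2}{36(n+2)(\lambda_1-n)}\Big)t^4+O(t^5).\tag{10}
$$

*Proof.* By (3), Green's formula for $u$ and $U$ on $(D,g_t)$ reads
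$$
\int_D\big(\mu+Q_t-Q_t(0)\big)\,uU\,\theta_t\,dx=\int_{\partial D}U\,|\nabla u|_{g_t}\,d\sigma_t .\tag{11}
$$

On the left, the bracket is $O(t^3)$ and $uU\theta_t=\phi^2+O(t^2)$. The sets $D$ and $B$ differ by a set of measure $O(t^2)$. By (4) and (2), the left side equals
$$
\int_B\big(\mu+Q_t-Q_t(0)\big)\phi^2\,dx+O(t^5)=\frac{|S|}{2\lambda_1}\Big(\mu+\frac{mH}{60n}t^4\Big)+O(t^5).
$$

On the right, parametrize $\partial D$ by $Y|_S$. By (8) and (9), we have $|\nabla u|_{g_t}=1+O(t^3)$ and $\theta_t\circ Y=\theta_t+O(t^4)$. The boundary is a radial graph of slope $O(t^2)$, so the Gauss lemma and (2) give
$$
d\sigma_t=\theta_t\,\big(1+(n-1)w+O(t^4)\big)\,dS,\qquad U\circ Y=\theta_t^{-1/2}\Big(-w+\frac{n-1}2w^2\Big)+O(t^6).
$$
Thus the right side of (11) is
$$
-\int_S\theta_t^{1/2}\Big(w+\frac{n-1}2w^2\Big)+O(t^5).
$$
In polar coordinates, the volume constraint reads
$$
0=\int_S\theta_t\Big(w+\frac{n-1}2w^2\Big)+O(t^6).
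$$
Add these two expressions and use $\theta_t-\theta_t^{1/2}=-\frac{t^2}{12}Ric(x,x)+O(t^3)$. By (9) and (6), the right side of (11) becomes
$$
-\frac{t^2}{12}\int_SRic(x,x)\,w+O(t^5)=-\frac{|S|\,|E|^2}{72(n+2)(\lambda_1-n)}t^4+O(t^5).
$$
Comparing the two sides gives (10). ∎

## 5. Proof of the theorem

Let $t=t(p,\epsilon)$ be the radius of the geodesic ball about $p$ of volume $\epsilon^n|B|$. It is determined by
$$
\epsilon=t\Big(\frac1{|B|}\int_B\theta_t\Big)^{1/n}=t\Big(1-\frac{R\,t^2}{6(n+2)}+\frac{G\,t^4}{360(n+2)(n+4)}+O(t^5)\Big)^{1/n},\tag{12}
$$
where we used (4). The middle expression is smooth in $(p,t)$ and odd in $t$, with $t$-derivative $1$ at $t=0$. So (12) defines a smooth function $t(p,\epsilon)=\epsilon+O(\epsilon^3)$ for small $\epsilon$ of either sign, and this function is odd in $\epsilon$. For $\epsilon>0$ set
$$
\Omega(p,\epsilon)=\exp_p(t\,eD).
$$
This domain has volume $\epsilon^n|B|$ and first eigenvalue $t^{-2}\lambda$. Its boundary is the normal graph over $\partial B^g_\epsilon(p)$ of $v=t-\epsilon+t\,w|_S$. By (9), $\|v\|_{C^{2,\alpha}(S)}\le c\,\epsilon^3$.

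**Parts 2 and 3.** Raising (12) to the power $-2$ gives
$$
\epsilon^{-2}=t^{-2}+\frac{R}{3n(n+2)}+\Big(\frac{R^2}{36n^2(n+2)}-\frac{G}{180\,n(n+2)(n+4)}\Big)t^2+O(t^3).
$$
Insert this and (10) into $t^{-2}\lambda=\lambda_1t^{-2}-R/6+\mu t^{-2}$. We obtain
$$
(\epsilon/t)^2\lambda=\lambda_1-\gamma\,\epsilon^2(R+\epsilon^2\mathbf r)+O(\epsilon^5),\tag{13}
$$
with
$$
N\mathbf r=\frac{(n+2)m}{10}H+\frac{n\lambda_1}{6(\lambda_1-n)}|E|^2+\frac{\lambda_1}{6n}R^2-\frac{\lambda_1}{30(n+4)}G .
$$
Since $|E|^2=|Ric|^2-R^2/n$, this is the function $\mathbf r$ defined by (1).

The left side of (13) is smooth in $(p,\epsilon)$, including at $\epsilon=0$, and it is even in $\epsilon$. By Taylor's formula, the error in (13) is therefore $\epsilon^6$ times a smooth function of $(p,\epsilon)$. Define
$$
\Phi(p,\epsilon)=\frac{\lambda_1-(\epsilon/t)^2\lambda}{\gamma\,\epsilon^2}.
$$
Then $\Phi-R-\epsilon^2\mathbf r$ is $\epsilon^4$ times a smooth function. After decreasing $\epsilon_0$, this proves parts 2 and 3.

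**Part 1.** Let $p$ be a critical point of $\Phi(\cdot,\epsilon)$, and hence of $\lambda_{\Omega(\cdot,\epsilon)}$. By (8) and (C), it suffices to show that $a=0$.

Let $\xi\in\mathbb R^n$ be a unit vector. Let $p_s$ be the geodesic from $p$ with initial velocity $e\xi$, and let $e_s$ be the parallel transport of $e$ along it. The domains $\Omega(p_s,\epsilon)$ are parametrized by
$$
X_s(x)=\exp_{p_s}\big(t_s\,e_sY_s(x)\big),\qquad x\in\bar B,
$$
where $t_s=t(p_s,\epsilon)$ and $Y_s$ is the map $Y$ for $(e_s,t_s)$.

The velocity $Z=\partial_sX_s|_{s=0}$ is continuous in $(e,\xi,x,\epsilon)$ up to $\epsilon=0$. There $X_s\equiv p_s$, so $Z=e\xi$. As $\epsilon\downarrow0$, the unit normal $\nu$ at $X_0(x)$ tends to $ex$, and $\epsilon^{1-n}X_0^*d\sigma$ tends to $dS$. Hence, pulled back to $S$,
$$
\epsilon^{1-n}g(Z,\nu)\,d\sigma=\eta\,dS,\qquad\eta(x)=\xi\cdot x+o(1),
$$
uniformly in $(e,\xi,x)$.

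The volume does not depend on $s$, so $\int_S\eta=0$. The eigenvalue is stationary at $s=0$, so (C) and (8) give $\int_S(1+2a\cdot x)\,\eta=0$. Choose $\xi$ with $a=|a|\xi$. Then
$$
0=\int_S(a\cdot x)\,\eta=|a|\Big(\frac{|S|}n+o(1)\Big).
$$
Thus $a=0$ if $\epsilon_0$ is small enough. ∎

## 6. A check of the constants

On the unit sphere $\mathbb S^3$, symmetry makes $w$ radial, so $\Omega(p,\epsilon)$ is the geodesic ball of radius $t$. This ball has first eigenvalue $\pi^2t^{-2}-1$ and volume $\pi(2t-\sin2t)$. Eliminating $t$ gives
$$
\lambda_{\Omega(p,\epsilon)}=\frac{\pi^2}{\epsilon^2}-1-\frac{2\pi^2}{15}-\frac{\pi^2}{105}\epsilon^2+O(\epsilon^4).
$$
So $N\mathbf r$ must equal $6\pi^2/7$. Formula (1) gives exactly this value, since here $\lambda_1=\pi^2$, $|Riem|^2=|Ric|^2=12$ and $R=6$.

The constants displayed in Section 7 of the arXiv version of [DS] give instead $N\mathbf r>62\pi^2/35$, so they should be replaced by (1). I have not compared the journal version. The correction affects neither the statement of [DS, Theorem 1.1] nor the inequality $K_1>0$, which is used there for Einstein metrics.
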